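\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Proper Calibeating at the Square-Root Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foster and Hart showed that one calibrated forecast can calibeat $N$ reference forecasters under all bounded proper scoring rules at once. With $K$ states their error after $t$ periods is of order $t^{-1/(K+1)}$, up to a logarithm, and it grows exponentially in $N$. We first obtain the rate $t^{-1/2}$, up to logarithms, with a dependence on $N$ that is polynomial for every fixed $K$, while keeping their complete calibeating guarantee. Second, we show that a polynomial is unavoidable, although a single scoring rule costs only $\ln N$: the optimal degree of $N$ under the square root lies between $K-3$ and $K-1$. Finally, for $K\ge4$ we determine exactly which rates of proper calibeating are compatible with calibration. They are all the rates that are slower than $t^{-1/2}$ by a factor tending to infinity, and no others.
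\end{abstract}

\section{Introduction}

Probability forecasts are used by many people, whose decision problems the forecaster does not know. Each such problem corresponds to a proper scoring rule, and so a guarantee is most useful when it holds for all these rules together. One guarantee is \emph{calibration} (Foster and Vohra 1998). Another is \emph{calibeating} (Foster and Hart 2023): scoring as well as a reference forecaster would have scored had all its biases been corrected in hindsight.

Foster and Hart (2026, Theorems 11 and 19(i)) prove that both can be obtained simultaneously for all bounded proper scoring rules, and against $N$ references. Their procedure calibrates on a $\delta$-grid $C_\delta$, separately for each combination of the references' announcements. If there are $K$ states and $|B|$ such combinations, its errors after $t$ periods are at most
\begin{equation}\label{eq:FH}
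\Big(\delta^2+2|B|\,|C_\delta|\,\frac{\ln t+1}{t}\Big)^{1/2},
\end{equation}
where $|C_\delta|$ is of order $\delta^{-(K-1)}$. The best choice of $\delta$ gives $(|B|\ln t/t)^{1/(K+1)}$, and $|B|=\beta^N$ when each reference has $\beta$ possible announcements. For one known scoring rule, and without calibration, the error is only of order $\sqrt{(\beta+\ln N)/t}$ (Chen, Huang, Jordan, and Luo 2026). This leads to the question:

\begin{quote}
\emph{How much of the difference is a real price of serving all scoring rules, and how much is a real price of being calibrated?}
\end{quote}

\textbf{The exponential can be removed.} We construct a procedure whose proper calibeating error, against each of the $N$ references, is at most
\[
\sqrt{\frac{\beta\,(N\beta^2+1/\delta)^{K-1}}{t}}
\]
times a power of $\ln t$ and a constant that depends only on $K$ (Theorem \ref{th:main}). There is no additive $\delta$ in this bound. The same procedure completely calibeats every reference, and so is calibrated, to within $\delta$ plus the same quantity.

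\textbf{A polynomial is unavoidable.} For $K\ge4$, every procedure has an error of order at least $\sqrt{(N\beta)^{K-3}/t}$, already at horizons that are polynomial in $N\beta$ (Theorem \ref{th:lower}). When $K\ge2N+2$, the full factor $\sqrt{\beta^N}$ is necessary.

\textbf{Calibration is almost free, but not free.} A calibrated procedure can have proper calibeating error $g(t)/\sqrt t$ for any function $g$ that tends to infinity, however slowly. For $K\ge4$ it cannot do better, even against a constant reference (Theorem \ref{th:price}). Without calibration the error $O(1/\sqrt t)$ is attainable, and so the two optimal guarantees cannot be combined.

The last result is an exact characterization. The first two leave a gap, which we have not closed: under the square root, the optimal degree in $N$ is between $K-3$ and $K-1$, and that in $\beta$ is between $K-3$ and $2K-1$. Our lower bounds do not cover $K\le3$.

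\subsection{Related Work}

The closest work, besides Foster and Hart (2026), is Chen et al.\ (2026). Using the forecaster of Luo, Senapati, and Sharan (2024), they calibeat one reference at the optimal rate for all bounded proper rules, without calibration. Applied to the joint binning, this gives $\sqrt{\beta^N/t}$. Their $\ln N$ bound aggregates the references by their losses, and so it needs the scoring rule to be known. They ask whether the best separate rates for calibeating and calibration can be obtained together, also beyond the quadratic rule. Hu, Tian, and Yang (2026b) answer positively for two states and Lipschitz rules. Theorem \ref{th:price} answers negatively for four or more states and the class of all bounded rules.

With two states, serving all rules costs only logarithmic factors (Hu and Wu 2024; Okoroafor, Kleinberg, and Kim 2025). With more states, the omniprediction methods of Hu, Tian, and Yang (2026a) and of Rivkin, Okoroafor, and Kim (2026) depend only logarithmically on the number of benchmarks, but they converge more slowly than $t^{-1/2}$. Those methods are preferable when $N$ is very large relative to $t$. Rivkin et al.\ also prove lower bounds by hiding a sign at each of many points and letting the loss depend on the signs. Our lower bounds use the same device. Here, however, no single reference identifies the point, and in Theorem \ref{th:price} the reference is constant.

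We borrow three further tools. The first is the minimax proof of calibration (Hart 2025). The second is the perturbed leader of Hannan (1957), in the lazy form of Kalai and Vempala (2005); its use for all proper rules goes back to Kleinberg, Leme, Schneider, and Teng (2023) and Luo et al.\ (2024). The third is the fact that online $\ell_1$ sensitivities have a small sum (Braverman et al.\ 2020; Woodruff and Yasuda 2023), of which Lemma \ref{l:volume} is a geometric version.

\subsection{Outline of the paper}

Section \ref{s:setup} gives the definitions and the minimax reduction. Section \ref{s:upper} constructs the procedure, and Section \ref{s:lower} proves the lower bounds in $N$. Section \ref{s:price} determines the price of calibration. The Appendix proves two auxiliary lemmas.

\section{The Setup}\label{s:setup}

Let $A$ be a set of $K\ge2$ states, identified with the unit vectors of $\R^A$, and let $C:=\Delta(A)$ be the set of forecasts. The norm $\|\cdot\|$ is Euclidean. We write $x\lesssim y$ when $x\le\kappa_K\,y$, where $\kappa_K$ always stands for a sufficiently large constant that depends only on $K$ and may change from line to line.

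\subsection{Scoring Rules and Scores}

A scoring rule $L$ is a map $\bL:C\to\R^A$; forecast $c$ incurs the loss $a\cdot\bL(c)$ in state $a$. The rule is \emph{proper} if $D^L(d,c):=d\cdot(\bL(c)-\bL(d))\ge0$ for all $c,d\in C$. As in Foster and Hart (2026), $\Lone$ is the class of proper rules with $\|\bL(c)-\bL(c')\|\le1$ for all $c,c'$. For these rules
\[
D^L(d,c)\le D^L(d,c)+D^L(c,d)\le\|c-d\|.
\]
For a nonzero $v\in\R^A_+$ put $\bL(v):=\bL(v/\|v\|_1)$. Properness then says that $v\cdot\bL(v)\le v\cdot\bL(c)$ for all $c\in C$.

Take states $a_s$, forecasts $c_s$, and bins $i_s$, and let $\bar a_t(i)$ be the average state in bin $i$ up to time $t$. The Brier, refinement, and calibration scores are
\begin{gather*}
\mathcal B^L_t(\mathbf c):=\frac1t\sum_{s\le t}D^L(a_s,c_s),\qquad
\mathcal R^L_t(\mathbf i):=\frac1t\sum_{s\le t}D^L(a_s,\bar a_t(i_s)),\\
\mathcal K^L_t(\mathbf c;\mathbf i):=\frac1t\sum_{s\le t}D^L(\bar a_t(i_s),c_s).
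\end{gather*}
When $\mathbf i$ refines $\mathbf c$ we have $\mathcal B^L_t(\mathbf c)=\mathcal K^L_t(\mathbf c;\mathbf i)+\mathcal R^L_t(\mathbf i)$. We write $\mathcal K_t$ for the usual calibration score, in which $\mathbf i=\mathbf c$ and the divergence is $\|c-d\|^2$.

\subsection{Procedures and Their Errors}

There are $N\ge1$ references. Reference $n$ announces $b^n_t\in B^n$, where $2\le|B^n|\le\beta$. Put $B:=B^1\times\dots\times B^N$. A \emph{procedure} chooses $c_t$, possibly at random, knowing the past and $b_t=(b^1_t,\dots,b^N_t)\in B$. Define
\begin{align*}
\Reg^{n,L}_t&:=t\big(\mathcal B^L_t(\mathbf c)-\mathcal R^L_t(\mathbf b^n)\big)
=\max_{\phi:B^n\to C}\ \sum_{s\le t}a_s\cdot\big(\bL(c_s)-\bL(\phi(b^n_s))\big),\\
W^n_t&:=\sum_{(b,c)}\Big\|\sum_{s\le t:\ b^n_s=b,\ c_s=c}(a_s-c)\Big\|.
\end{align*}
The maximum is attained when $\phi(b)$ is the state average of bin $b$. Both quantities are subadditive when time is divided into intervals. The \emph{proper calibeating error} of a procedure is
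\[
\mathcal E_t:=\max_n\ \sup_{L\in\Lone}\ \sup_{\mathbf a,\mathbf b}\ \frac1t\,\E\big[\Reg^{n,L}_t\big].
\]
A procedure is \emph{calibrated} if $\sup_{\mathbf a,\mathbf b}\E[\mathcal K_t]\to0$. It is \emph{proper complete calibeating} if, for every $n$, the expectation of
\[
\mathcal K^L_t(\mathbf c;\mathbf b^n\times\mathbf c)=\mathcal B^L_t(\mathbf c)-\mathcal R^L_t(\mathbf b^n\times\mathbf c)
\]
tends to $0$ uniformly over $\mathbf a$, $\mathbf b$, and $L\in\Lone$. Both properties are controlled by $W^n_t$, since for $L\in\Lone$
\begin{equation}\label{eq:W}
\mathcal K^L_t(\mathbf c;\mathbf b^n\times\mathbf c)\le W^n_t/t
\qquad\text{and}\qquad
\mathcal K_t\le\sqrt2\,W^n_t/t .
\end{equation}

\subsection{The Minimax Reduction}\label{s:minimax}

Fix a horizon $T$, and let $\Omega$ be the finite set of sequences $(\mathbf a,\mathbf b)$ of length $T$. Let $F(\zeta,\omega)$ be a bounded cost, where $\zeta$ ranges over some set of strategies and $\omega\in\Omega$. Suppose that for every distribution $\pi$ on $\Omega$ some $\zeta$ has expected cost at most $z$. Then some finite mixture of strategies has expected cost at most $z+1$ for every $\omega$. Indeed, apply the minimax theorem to a finite $1$-net, in the sup norm, of the bounded set of vectors $F(\zeta,\cdot)\in\R^\Omega$. By Kuhn's theorem, a finite mixture of deterministic procedures is a procedure.

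We may therefore assume that $\pi$ is known. Put
\[
p_s:=\E_\pi[a_s\mid a_1,\dots,a_{s-1},b_1,\dots,b_s]\in C,\qquad \xi_s:=a_s-p_s,
\]
with $p_s$ arbitrary after histories of probability $0$. The forecaster knows $p_s$ when choosing $c_s$, and the $\xi_s$ are martingale differences. The following standard estimate is proved in the Appendix.

\begin{lemma}\label{l:noise}
For each $n\le N$, let every period $s\le T$ receive a label $j^n_s$ before $a_s$ is drawn, and suppose that at most $M$ different labels are used for each $n$. Then
\[
X:=\max_{n}\max_{\tau\le T}\sum_j\Big\|\sum_{s\le\tau:\ j^n_s=j}\xi_s\Big\|
\quad\text{satisfies}\quad
\E[X]\le\sqrt{2T}\,\big(1+\sqrt{KM+\ln N}\big).
\]
\end{lemma}

\section{Proper Multicalibeating Without the Joint Binning}\label{s:upper}

We now state the main result.

\begin{theorem}\label{th:main}
Let $0<\delta\le1$, and put
\[
Q:=\min\Big\{|B|\,\delta^{-(K-1)},\ \ \beta\,\big(N\beta^2+1/\delta\big)^{K-1}\Big\},\qquad
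\eta_t:=\kappa_K\,\big(\ln(t+2)\big)^{3K}\sqrt{Q/t}.
\]
There exists a procedure such that, for all $t\ge1$ and all $\mathbf a,\mathbf b$,
\begin{align*}
\E\Big[\max_n\sup_{L\in\Lone}\big(\mathcal B^L_t(\mathbf c)-\mathcal R^L_t(\mathbf b^n)\big)\Big]&\le\eta_t\qquad\text{and}\\
\E\Big[\max_n\sup_{L\in\Lone}\mathcal K^L_t(\mathbf c;\mathbf b^n\times\mathbf c)\Big]&\le\delta+\eta_t .
\end{align*}
\end{theorem}

Up to the factor in front of $\sqrt{Q/t}$, the second inequality is at least as strong as (\ref{eq:FH}). The first has no $\delta$ term; taking $\delta=1$ gives $\mathcal E_t\lesssim(\ln(t+2))^{3K}\sqrt{\beta^{2K-1}N^{K-1}/t}$.

By Lemma \ref{l:noise}, the random errors are small when few different forecasts are used. The task is thus to use few forecasts while losing nothing to any reference. We do this in two deterministic steps, for an arbitrary sequence $(p_s,b_s)_{s\le T}$ in $C\times B$. A rule is \emph{online} if its choice in period $s$ depends only on the data of periods $1,\dots,s$. Put
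\[
\ell:=\ln(T+2),\qquad \Lambda:=\big\lfloor K\log_2(2K+2T)\big\rfloor+1\lesssim\ell .
\]
The first step pools the periods into polynomially many classes. The resulting partition is, up to a constant error, more informative than every reference in the sense of Blackwell (1953).

\begin{proposition}\label{p:pool}
There is an online rule that assigns each period to a class so that:
\begin{description}
\item[(i)] the number of classes is $\lesssim(N\beta^2\ell^4+1/\delta)^{K-1}$;
\item[(ii)] $\|p_r-p_s\|\le\delta$ whenever $r$ and $s$ are in the same class;
\item[(iii)] for every $\tau\le T$, every $n$, and all vectors $(w_b)_{b\in B^n}$ in $\R^A$ with $\|w_b-w_{b'}\|\le1$,
\[
\sum_{\text{classes }P}\ \min_{b\in B^n}\sum_{s\in P,\,s\le\tau}p_s\cdot w_b\ \le\ \sum_{s\le\tau}p_s\cdot w_{b^n_s}+\beta^2\sqrt K .
\]
\end{description}
\end{proposition}

The second step forecasts within a class.

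\begin{proposition}\label{p:few}
There is an online rule that turns any sequence of at most $T$ points $p_s\in C$ into forecasts $c_s\in C$ so that:
\begin{description}
\item[(i)] at most $\Lambda(1+24\Lambda)^K$ different forecasts are used;
\item[(ii)] $\sum_{s\le\tau}p_s\cdot(\bL(c_s)-\bL(d))\le K/2$ for all $\tau$, all $d\in C$, and all $L\in\Lone$;
\item[(iii)] if the $p_s$ form a set of diameter at most $\delta$, then $\sum_{s\le\tau}\|c_s-p_s\|\le\delta\tau+\sqrt2K$ for all $\tau$.
\end{description}
\end{proposition}

We first deduce the theorem, and then prove the two propositions.

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $T$, and consider the bounded cost
\[
F:=\max_{0\le\tau\le T}\ \max_n\ \max\Big\{\sup_{L\in\Lone}\Reg^{n,L}_\tau,\ \ W^n_\tau-\delta\tau\Big\}\ \ge0
\]
of a deterministic procedure. Let $\pi$ be given, with conditional means $p_s$.

If the minimum in $Q$ is attained by its second term, form classes by Proposition \ref{p:pool}. Otherwise, fix a partition of $C$ into $\lesssim\delta^{-(K-1)}$ cells of diameter at most $\delta$, and let the class of $s$ consist of $b_s$ and the cell of $p_s$. In this case (ii) of Proposition \ref{p:pool} holds, and so does (iii), with no error term. In both cases, apply Proposition \ref{p:few} separately in each class.

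Put $M:=\kappa_KQ\,\ell^{5K-3}$. For each $n$ there are at most $M$ different pairs $(b^n_s,c_s)$. The number of classes and $\ln N$ are also at most $M$, and so is $\beta^2$ when Proposition \ref{p:pool} is used. Let $X$ be as in Lemma \ref{l:noise}, with the labels $j^n_s=(b^n_s,c_s)$.

Take $\tau,n,L$, and $\phi$, and put $w_b:=\bL(\phi(b))$. The vector $\bL(c_s)-w_{b^n_s}$ depends only on $j^n_s$ and has norm at most $1$. Therefore
\[
\sum_{s\le\tau}a_s\cdot(\bL(c_s)-w_{b^n_s})\le X+\sum_{s\le\tau}p_s\cdot(\bL(c_s)-w_{b^n_s})\le X+\frac{KM}2+\sqrt K\,M .
\]
For the last inequality, use Proposition \ref{p:few}(ii) in each class, with $d$ the best of the points $\phi(b)$, and then Proposition \ref{p:pool}(iii). Similarly, Proposition \ref{p:few}(iii) gives
\[
W^n_\tau\le X+\sum_{s\le\tau}\|p_s-c_s\|\le X+\delta\tau+\sqrt2KM .
\]
Thus $F\le X+2KM$. Since also $F\le\sqrt2\,T$, Lemma \ref{l:noise} yields $\E_\pi[F]\lesssim\sqrt{MT}$, whether or not $M\le T$.

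By Section \ref{s:minimax}, there is a procedure for $T$ periods with $\E[F]\lesssim\ell^{3K}\sqrt{QT}$ for every $(\mathbf a,\mathbf b)$. Run these procedures one after another, for $T=1,2,4,\dots$. Subadditivity and (\ref{eq:W}) complete the proof.
\end{proof}

\subsection{Pooling the Periods}

For a convex body $Z=-Z$ in $\R^A$, let $\|\cdot\|_Z$ be the norm whose unit ball is $Z$. Let $Z_0:=[-1,1]^A$, and let $[-v,v]$ denote the segment from $-v$ to $v$. Both propositions use the following lemma, which is proved in the Appendix.

\begin{lemma}\label{l:volume}
For any vectors $v_1,\dots,v_k$,
\[
\vol\Big(Z+\sum_i[-v_i,v_i]\Big)\ge\Big(1+\sum_i\|v_i\|_Z\Big)\vol(Z).
\]
\end{lemma}

The idea of the pooling rule is as follows. If a reference makes two different announcements at almost the same point $p$, then for most loss vectors one of them is a mistake, from which we gain. We record these occasions in a convex body, and we keep the classes small in the norm of this body. The loss from pooling is then paid for by the reference's mistakes.

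\begin{proof}[Proof of Proposition \ref{p:pool}]
Put $\theta:=1/(4\Lambda(1+\ln T))$.

\emph{The rule.} A \emph{pair} is $g=(n,\{b,b'\})$ with $b\ne b'$ in $B^n$. Each pair divides time into its own \emph{phases}. It has a body $Z_g$, which starts as $Z_0$, grows only between phases, and always lies in $(T+1)Z_0$.

We maintain a partition of $C$ into \emph{cells}. To \emph{cut} along a hyperplane $f=\alpha$ is to divide every cell into its parts in $\{f\ge\alpha\}$ and $\{f<\alpha\}$. We begin with $\lesssim1/\delta$ coordinate cuts, which make all diameters at most $\delta$. At the start of each phase of each pair $g$, we make further cuts to ensure that
\begin{equation}\label{eq:cell}
\|p-p'\|_{Z_g}\le\theta\,\|p\|_{Z_g}\qquad\text{whenever $p$ and $p'$ are in the same cell.}
\end{equation}

This takes $\lesssim\ell^3$ cuts. Indeed, by Auerbach's lemma there are linear functionals $f_1,\dots,f_K$ with $\max_i|f_i(x)|\le\|x\|_{Z_g}\le\sum_i|f_i(x)|$. On $C$ we have $1/(K(T+1))\le\|p\|_{Z_g}\le1$. Put $\alpha:=\theta/(K^2(T+1))$. Cut along $f_i=0$ and along $f_i=\pm\alpha(1+\theta/K)^j$ for $j=0,1,\dots$, until the level exceeds $1$. Within a cell we then have
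\[
|f_i(p)-f_i(p')|\le\max\{\alpha,(\theta/K)|f_i(p)|\}\le(\theta/K)\|p\|_{Z_g},
\]
and summing over $i$ gives (\ref{eq:cell}).

The \emph{class} of period $s$ is the cell that contains $p_s$ at that time. Two periods are in the same class when these cells are equal as sets. This gives (ii).

Suppose that $s$ is the $k(s)$-th member of its class. For $g=(n,\{b^n_s,b'\})$, let $\omega_{s,g}$ be the number of earlier members $r$ with $b^n_r=b'$, divided by $k(s)$. For all other pairs let $\omega_{s,g}:=0$. Put $\lambda_{s,g}:=\|p_s\|_{Z_g}$, using the current body. Both numbers are in $[0,1]$. The phase of $g$ ends as soon as the sum of $\omega_{s,g}\lambda_{s,g}$ over the phase reaches $1$. At that point the segments $\omega_{s,g}[-p_s,p_s]$ of the phase are added to $Z_g$.

\emph{Proof of (i).} By Lemma \ref{l:volume}, each completed phase at least doubles the volume of $Z_g$. Since $(T+1)^K<2^\Lambda$, each pair has at most $\Lambda$ phases. In particular,
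\begin{equation}\label{eq:sum}
\sum_s\omega_{s,g}\lambda_{s,g}\le2\Lambda .
\end{equation}
The total number of cuts is thus $H\lesssim N\beta^2\ell^4+1/\delta$. They leave at most $(H+1)^{K-1}$ cells in the $(K-1)$-dimensional set $C$. Each split replaces one cell by two, so at most twice as many cells ever exist.

\emph{Proof of (iii).} Fix $\tau$, $n$, and $(w_b)$. Discard the periods after $\tau$, consider only the pairs of reference $n$, and write $w(s):=w_{b^n_s}$. For $g=(n,\{b,b'\})$, put $u_g:=w_b-w_{b'}$ (in either order) and
\[
h_g:=\|u_g\|_1+\sum_s\omega_{s,g}\,|p_s\cdot u_g|.
\]
This is the maximum of $x\cdot u_g$ over $Z_0+\sum_s\omega_{s,g}[-p_s,p_s]$, a set that contains every body used by $g$ up to time $\tau$.

Let $r$ and $s$ be in the same class, in either order. Apply (\ref{eq:cell}) at the later of the two times. Since $Z_g$ only grows, we get
\begin{equation}\label{eq:close}
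|(p_s-p_r)\cdot u_g|\le\theta\,\lambda_{s,g}\,h_g .
\end{equation}

For a class $P$, let $\bar p_P$ be the average of its points. For $r\in P$, put $\gamma_r:=\bar p_P\cdot w(r)-\min_b\bar p_P\cdot w_b\ge0$, and let $G$ be the sum of the $\gamma_r$ over all periods. Then
\begin{align*}
\min_b\sum_{s\in P}p_s\cdot w_b-\sum_{s\in P}p_s\cdot w(s)
&=\sum_{s\in P}(\bar p_P-p_s)\cdot w(s)-\sum_{r\in P}\gamma_r\\
&=\frac1{|P|}\sum_{r<s\text{ in }P}(p_s-p_r)\cdot(w(r)-w(s))-\sum_{r\in P}\gamma_r .
\end{align*}
Use (\ref{eq:close}) and $|P|\ge k(s)$, sum over the classes, and apply (\ref{eq:sum}). The quantity to be bounded in (iii) is then at most
\begin{equation}\label{eq:balance}
\sum_g\sum_s\omega_{s,g}\,\theta\lambda_{s,g}h_g-G\ \le\ 2\theta\Lambda\sum_gh_g-G .
\end{equation}

It remains to bound the $h_g$ by $G$. Averaging (\ref{eq:close}) over $r$ gives $|p_s\cdot u_g|\le|\bar p_P\cdot u_g|+\theta\lambda_{s,g}h_g$ for $s\in P$. Moreover,
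\[
\sum_g\sum_{s\in P}\omega_{s,g}|\bar p_P\cdot u_g|
=\sum_{r<s\text{ in }P}\frac{|\gamma_r-\gamma_s|}{k(s)}
\le\sum_{r<s\text{ in }P}\frac{\gamma_r+\gamma_s}{k(s)}
\le(1+\ln T)\sum_{r\in P}\gamma_r .
\]
Together with $\|u_g\|_1\le\sqrt K$ and (\ref{eq:sum}), this yields
\[
(1-2\theta\Lambda)\sum_gh_g\le\beta^2\sqrt K+(1+\ln T)\,G .
\]
Since $2\theta\Lambda=1/(2(1+\ln T))\le1/2$, we get $2\theta\Lambda\sum_gh_g\le\beta^2\sqrt K+G$. Substituting in (\ref{eq:balance}) proves (iii).
\end{proof}

\subsection{Forecasting with Few Values}

Rounding $p_s$ to a fixed grid may cost as much as the mesh in every period. We instead round toward earlier forecasts, so that what is lost now has already been gained before.

\begin{proof}[Proof of Proposition \ref{p:few}]
Put $\theta:=1/(12\Lambda)$. Each period produces a vector $v_s\in\R^A_+$, and the forecast is $c_s:=v_s/\|v_s\|_1$.

\emph{The rule.} Time is divided into phases. The \emph{generators} of a phase are the $K$ unit vectors together with the vectors $v_r$ of all earlier phases, listed with multiplicity. Put
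\[
Z:=\sum_v[-v,v]\supseteq Z_0,\qquad S:=\sum_vv,
\]
with both sums over the generators. Let $Y$ be a $\theta$-net of $Z$ in the norm $\|\cdot\|_Z$, with $|Y|\le(1+2/\theta)^K$. In period $s$, put $\lambda_s:=\|p_s\|_Z\in(0,1]$, choose $y\in Y$ with $\|y-p_s/\lambda_s\|_Z\le\theta$, and set
\[
v_s:=\lambda_s(y+\theta S).
\]
The phase ends as soon as the sum of its $\lambda_s$ reaches $2$, so this sum never exceeds $3$. Since $v_s-p_s\in\theta\lambda_s(Z+S)$, we have
\begin{equation}\label{eq:mix}
v_s=p_s+\sum_vx_{s,v}\,v\qquad\text{with}\quad0\le x_{s,v}\le2\theta\lambda_s .
\end{equation}
In particular, $v_s\ge p_s$, and so $c_s$ is well defined.

\emph{Proof of (i).} By (\ref{eq:mix}), a phase multiplies $\|S\|_1$ by at most $1+6\theta$ and then adds at most its number of periods. During the first $\Lambda$ phases, and at their end, we therefore have $\|S\|_1\le(1+6\theta)^\Lambda(K+T)\le2(K+T)$. Hence $Z\subseteq2(K+T)Z_0$.

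Also by (\ref{eq:mix}), $\|v_s\|_Z\ge(1-2\theta)\lambda_s\ge\lambda_s/2$. By Lemma \ref{l:volume}, each completed phase at least doubles the volume of $Z$. Since $(2K+2T)^K<2^\Lambda$, there are at most $\Lambda$ phases. Within a phase, $c_s$ depends only on $y$. This proves (i), and it also shows that
\begin{equation}\label{eq:half}
\sum_s2\theta\lambda_s\le6\theta\Lambda=1/2 .
\end{equation}

\emph{Proof of (ii).} Put $\Gamma(v):=v\cdot(\bL(d)-\bL(v))$. By properness, $\Gamma(v)\ge0$ and $v\cdot(\bL(d)-\bL(c))\le\Gamma(v)$ for every $c\in C$. At a unit vector, $\Gamma\le1$. Let $G:=\sum_{s\le\tau}\Gamma(v_s)$. For $s\le\tau$, (\ref{eq:mix}) gives
\[
p_s\cdot(\bL(d)-\bL(c_s))\ge\Gamma(v_s)-\sum_vx_{s,v}\Gamma(v)\ge\Gamma(v_s)-2\theta\lambda_s(K+G).
\]
By (\ref{eq:half}), the sum over $s\le\tau$ is at least $G-(K+G)/2\ge-K/2$.

\emph{Proof of (iii).} Expand (\ref{eq:mix}) recursively. This writes $v_s$ as a nonnegative combination of the points $p_r$, plus a nonnegative combination of the $K$ initial generators. Let $m_s$ be the total weight of the latter, and let $m:=\sum_sm_s$. Then $m_s\le2\theta\lambda_s(K+m)$, and so $m\le K$ by (\ref{eq:half}).

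Since $\|v_s\|_1\ge1$, the forecast $c_s$ is a mixture of a point in the convex hull of the $p_r$ and a point of $C$, with weight at most $m_s$ on the latter. Hence $\|c_s-p_s\|\le\delta+\sqrt2\,m_s$.
\end{proof}

\noindent\textbf{Remark.} The procedure comes from the minimax theorem, and we make no claim about computing it efficiently. Unlike that of Foster and Hart (2026), it is not claimed to be almost deterministic.

\section{The Price of Many References}\label{s:lower}

For a single scoring rule the dependence on $N$ is logarithmic. For all rules together it is not, even when calibration is not required.

\begin{theorem}\label{th:lower}
Every procedure satisfies the following.
\begin{description}
\item[(i)] If $K\ge4$, $N\ge K-2$, and $|B^n|=\beta$ for all $n$, then
\[
\mathcal E_t\gtrsim\sqrt{(N\beta)^{K-3}/t}\qquad\text{for all }t\ge\kappa_K(N\beta)^{K+3}.
\]
\item[(ii)] If $K\ge2N+2$, then $\mathcal E_t\ge10^{-7}\sqrt{|B|/t}$ for all $t\ge\kappa_K\,\beta^6|B|$.
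\end{description}
\end{theorem}

The horizon in (i) is polynomial in $N\beta$, and so the powers of $\ln t$ in Theorem \ref{th:main} do not affect the comparison of the degrees. Both parts, and the lower bound of Section \ref{s:price}, come from a single construction.

\subsection{A Random Environment}\label{s:env}

Let $m\le K-2$ and $q$ be positive integers. Let $y^1,\dots,y^M$ be distinct points of $\{0,1/q,\dots,1\}^m$, all with the same sum of coordinates. Put
\[
\rho:=\frac1{2em},\qquad x^i_k:=\rho\exp(y^i_k),\qquad \nu:=\frac{\rho}{12mq^2},\qquad \mu:=10^{-3}\sqrt{M/t}.
\]
Thus $\sum_kx^i_k\le1/2$. Name $m+2$ of the states $1,\dots,m,+,-$, and put $z(c):=c(+)-c(-)$.

Assume $t\ge M$, and divide the first $t$ periods into $M$ consecutive \emph{blocks} of length at most $2t/M$. Draw independent uniform signs $\sigma_1,\dots,\sigma_M$. Given the signs, the states are independent. In block $i$ they have the distribution $p^i$ that is supported on the named states and satisfies
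\[
p^i(k)=x^i_k\quad(k=1,\dots,m),\qquad z(p^i)=\sigma_i\mu .
\]
The announcements of the references are fixed functions of the block. A period $s$ of block $i$ is \emph{misplaced} if $|c_s(k)-x^i_k|>\nu$ for some $k\le m$.

\begin{proposition}\label{p:env}
Let $t\ge\kappa_K\,q^4M$. If $\mathcal E_t\le\mu/2000$, then the expected fraction of misplaced periods exceeds $1/10$.
\end{proposition}

We use $\mathcal E_t$ only through finite decision problems. Let the \emph{decisions} be affine functions $u_j$ on $C$, viewed as vectors in $\R^A$, with $\|u_j-u_{j'}\|\le D$. Let $j(c)$ be the first maximizer of $u_j(c)$. Then $\bL(c):=-u_{j(c)}/D$ is in $\Lone$. On each bin of a reference, the best reply to the state average does at least as well as any other decision. Hence, for every $n$ and every map $\psi$ from $B^n$ to decisions,
\begin{equation}\label{eq:decision}
\frac1t\sum_{s\le t}\E\big[u_{j(c_s)}(p_s)\big]\ \ge\ \frac1t\sum_{s\le t}\E\big[u_{\psi(b^n_s)}(p_s)\big]-D\,\mathcal E_t ,
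\end{equation}
where $p_s:=p^i$ in block $i$. Here we have used that, given the signs, $a_s$ has mean $p_s$ and is independent of $c_s$. The decisions may depend on the signs, since (\ref{eq:decision}) holds conditionally on them.

\begin{proof}[Proof of Proposition \ref{p:env}]
Assume that $\mathcal E_t\le\mu/2000$ and that the expected fraction of misplaced periods is at most $1/10$.

\emph{Step 1: $z(c_s)$ is usually small.} Changing $\sigma_i$ changes the distribution of each state in block $i$ by a Kullback--Leibler divergence of at most $2\mu^2/(1/2-\mu)\le8\mu^2$. The total over the block is at most $16\cdot10^{-6}$. By Pinsker's inequality, $|\E[\sigma_i\mathbf 1_V]|\le0.0015$ for every event $V$ determined by the forecasts.

Apply (\ref{eq:decision}) to the decisions $0$ and $z-\mu/16$, with $D=4$ and with $\psi$ always choosing $0$. If $\varphi$ is the expected fraction of periods with $z(c_s)>\mu/16$, we get
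\[
0.0015\,\mu-\varphi\mu/16\ge-4\mathcal E_t\ge-0.002\,\mu .
\]
Thus $\varphi\le0.056$. The same holds for $z(c_s)<-\mu/16$. Call a period \emph{good} if it is not misplaced and $|z(c_s)|\le\mu/16$. The expected fraction of periods that are not good is at most $0.212$.

\emph{Step 2: a problem that punishes every good period.} Put
\[
f_j(c):=1-6q^2\Big(\sum_{k\le m}\frac{c(k)}{x^j_k}-m\Big),\qquad j=1,\dots,M.
\]
Then $f_i(p^i)=1$. For $j\ne i$, the numbers $h_k:=y^i_k-y^j_k$ lie in $[-1,1]$ and sum to $0$, and one of them has absolute value at least $1/q$. Since $e^h-1-h\ge h^2/3$ on $[-1,1]$, we get $\sum_k(e^{h_k}-1)\ge1/(3q^2)$, that is, $f_j(p^i)\le-1$. In a period of block $i$ that is not misplaced, $|f_j(c_s)-f_j(p^i)|\le6q^2m\nu/\rho=1/2$ for all $j$.

Consider the decisions $u_0:=0$ and
\[
u_j:=-\sigma_jz+(\mu/4)f_j,\qquad j=1,\dots,M.
\]
Their norms are at most $\sqrt2+\kappa_Kq^2\mu$. This is at most $2$ when the constant in the assumption on $t$ is large enough, and so we may take $D=4$.

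In a good period of block $i$ we have $u_i(c_s)\ge\mu/8-\mu/16>0$, and $u_j(c_s)<0$ for all other $j\ge1$. Decision $i$ is therefore taken, and it yields $u_i(p^i)=-3\mu/4$. In any other period the decision yields at most $5\mu/4$. The left-hand side of (\ref{eq:decision}) is thus at most $(2\cdot0.212-3/4)\mu<-0.3\mu$. With $\psi$ always choosing $0$, the right-hand side is at least $-0.002\mu$, a contradiction.
\end{proof}

\subsection{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Suppose that the references have the following property: for each $k\le m$ and each threshold $\vartheta$, the announcement of some single reference in block $i$ determines whether $x^i_k>\vartheta$. We claim that then
\begin{equation}\label{eq:claim}
\mathcal E_t>\mu/2000\qquad\text{for all }t\ge\kappa_K\,q^6M .
\end{equation}

Apply (\ref{eq:decision}) to the decisions $0$ and $c\mapsto c(k)-\vartheta$, where $0<\vartheta<1$ and $D=\sqrt K$. The appropriate reference takes the better decision in every period. The forecaster falls short by $|x^i_k-\vartheta|$ whenever it takes the other one.

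Use the thresholds $\vartheta=v\pm\nu$, where $v$ ranges over the at most $q+1$ values of $x^i_k$. Every misplaced period causes a shortfall of $\nu$ in one of these at most $2m(q+1)$ problems. If $\mathcal E_t\le\mu/2000$, the expected fraction of misplaced periods is therefore at most
\[
2m(q+1)\sqrt K\,\mathcal E_t/\nu\lesssim q^3\mu .
\]
This is at most $1/10$ for $t\ge\kappa_Kq^6M$, contradicting Proposition \ref{p:env}. So (\ref{eq:claim}) holds.

(i) Take $m:=K-2$ and $q:=\lfloor N/m\rfloor(\beta-1)$, so that $N\beta/(4m)\le q\le N\beta$. Let the $y^i$ be all the grid points with the most frequent sum of coordinates. There are $mq+1$ possible sums, and so
\begin{equation}\label{eq:M}
(q+1)^{K-3}/m\le M\le(q+1)^{K-3}.
\end{equation}
Each coordinate has $q$ gaps between consecutive grid values. Assign $\lfloor N/m\rfloor$ references to each coordinate, and give each of them $\beta-1$ of these gaps. A reference announces which of the resulting $\beta$ intervals contains the coordinate. The property above holds, and (\ref{eq:claim}) gives (i).

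(ii) Take $m:=2N$ and $q:=\beta-1$. Use the $M=|B|$ points
\[
(j_1/q,\ 1-j_1/q,\ \dots,\ j_N/q,\ 1-j_N/q),\qquad0\le j_n<|B^n|,
\]
and let reference $n$ announce $j_n$. Again (\ref{eq:claim}) applies.
\end{proof}

\section{The Price of Calibration}\label{s:price}

Now fix $N$ and $B$; the case of a single reference is included. Without calibration one can have $\mathcal E_t=O(t^{-1/2})$ (Chen et al.\ 2026). With calibration, the attainable rates are as follows.

\begin{theorem}\label{th:price}
Let $K\ge4$, and let $r(t)$ be a positive function. The following statements are equivalent.
\begin{description}
\item[(i)] Some calibrated procedure has $\mathcal E_t\le r(t)$ for all large $t$.
\item[(ii)] Some proper complete calibeating procedure has $\mathcal E_t\le r(t)$ for all large $t$.
\item[(iii)] $\sqrt t\,r(t)\to\infty$.
\end{description}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) hold for every $K\ge2$.
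\end{theorem}

The quadratic rule is bounded, and merging bins does not increase its calibration score. Thus (ii) implies (i). We prove the other two implications in turn.

\subsection{Calibration Is Not Free}

Let $W_\tau:=\sum_c\|\sum_{s\le\tau:\,c_s=c}(a_s-c)\|$. The Cauchy--Schwarz inequality gives $\E[W_\tau]\le\tau\sqrt{\E[\mathcal K_\tau]}$.

\begin{proposition}\label{p:tradeoff}
Let $K\ge4$. There is $\varepsilon_K>0$ such that the following holds whenever $t^{-1/2}\le\varepsilon\le\varepsilon_K$. If a procedure satisfies $\E[W_\tau]\le\varepsilon t$ for all $\tau\le t$ and all $\mathbf a,\mathbf b$, then
\[
\mathcal E_t\gtrsim\varepsilon^{-\frac{K-3}{2(K-1)}}\,t^{-1/2}.
\]
\end{proposition}

A calibrated procedure satisfies the hypothesis for every fixed $\varepsilon$ and all large $t$. Hence $\sqrt t\,\mathcal E_t\to\infty$, which proves that (i) implies (iii). The proposition also shows that a polynomial rate of calibration costs a polynomial factor in the rate of calibeating.

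\begin{proof}[Proof of Proposition \ref{p:tradeoff}]
Use the environment of Section \ref{s:env} with constant references and $m:=K-2$. Take $q:=\lfloor\alpha\,\varepsilon^{-1/(K-1)}\rfloor$, where $\alpha>0$ is a small constant depending only on $K$, and take the points $y^i$ as in (\ref{eq:M}). With $\varepsilon_K:=\alpha^{K-1}$ we have $q\ge1$.

Condition on the signs and fix a block $i$. Let $\chi(c)$ be the unit vector in the direction of $p^i-c$, with $\chi(p^i):=0$. For every $\tau$,
\[
\Big|\sum_{s\le\tau}\chi(c_s)\cdot(a_s-c_s)\Big|\le W_\tau .
\]
Using this at the two ends of the block gives
\[
\E\sum_{s\in\text{block }i}\|p^i-c_s\|=\E\sum_{s\in\text{block }i}\chi(c_s)\cdot(a_s-c_s)\le2\varepsilon t .
\]
The expected fraction of misplaced periods is thus at most $2\varepsilon M/\nu\lesssim\varepsilon q^{K-1}\le\alpha^{K-1}$. Also,
\[
q^4M\lesssim q^{K+1}\le\alpha^{K+1}\varepsilon^{-2}\le\alpha^{K+1}t .
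\]
For small $\alpha$, Proposition \ref{p:env} therefore gives $\mathcal E_t>\mu/2000$. The result follows from (\ref{eq:M}).
\end{proof}

\subsection{Calibration Is Almost Free}

To prove that (iii) implies (ii) we must avoid the logarithms of Theorem \ref{th:main}. Partition $C$ into $\lesssim\delta^{-(K-1)}$ cells of diameter at most $\delta$. A \emph{class} now consists of an element of $B$ and a cell. Let $M:=\lceil\kappa_K|B|\delta^{-(K-1)}\rceil$ be a bound on the number of classes.

\begin{proposition}\label{p:lazy}
If $M\le T^{1/4}$, there is a procedure for $T$ periods such that, for all $\tau\le T$, all $n$, all $L\in\Lone$, and all $\mathbf a,\mathbf b$,
\[
\E[\Reg^{n,L}_\tau]\le3\sqrt{KMT}\qquad\text{and}\qquad\E[W^n_\tau]\le\delta T+\kappa_KT^{7/8}.
\]
\end{proposition}

\begin{proof}
Let $\zeta$ be any rule that selects a cell in each period, as a function of the earlier states and the announcements so far. The selected cell and $b_s$ form the class of period $s$. Put $J:=\lceil\sqrt{T/M}\rceil$, and draw $U$ once, uniformly from $\{1,\dots,J\}^A$.

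Let $S_s$ be the sum of the earlier states in the class of $s$. Let $v_s$ be the unique point of $U+J\mathbb Z^A$ that lies in $S_s+\{1,\dots,J\}^A$, and forecast $c_s:=v_s/\|v_s\|_1$. This is the lazy leader of Kalai and Vempala (2005).

\emph{The first inequality holds for every $\zeta$.} Fix $\mathbf a,\mathbf b$; the classes are then fixed too. The vector $v_s$ has the distribution of $S_s+U$, which is within total variation distance $1/J$ of that of $S_s+a_s+U$. Hence
\[
\E[a_s\cdot\bL(c_s)]\le\E[a_s\cdot\bL(S_s+a_s+U)]+1/J .
\]
Let $P$ be the set of periods up to $\tau$ in one class, and let $S$ be the sum of their states. Properness and induction on $|P|$ give, for every $d\in C$,
\[
U\cdot\bL(U)+\sum_{s\in P}a_s\cdot\bL(S_s+a_s+U)\le(U+S)\cdot\bL(U+S)\le(U+S)\cdot\bL(d).
\]
The expected loss in $P$ thus exceeds that of $d$ by at most $|P|/J+J\sqrt K$. Since $b^n_s$ is constant on each class, summing gives
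\[
\E[\Reg^{n,L}_\tau]\le T/J+MJ\sqrt K\le3\sqrt{KMT}.
\]

\emph{The second inequality holds for some mixture of rules $\zeta$.} Apply Section \ref{s:minimax} to the cost $\E_U[\max_{\tau,n}W^n_\tau]$. Given $\pi$, select the cell of $p_s$, and label period $s$ by its class and $v_s$. In a class with $k$ members, $v_s$ changes at most $K+k/J$ times. The number of labels is therefore at most $M(K+1)+T/J\lesssim\sqrt{MT}$.

The label determines $b_s$ and $c_s$, and so $W^n_\tau\le X+\sum_{s\le T}\|p_s-c_s\|$ for all $n$ and $\tau$. Here $X$ is as in Lemma \ref{l:noise}, for this single labeling and given $U$. Thus $\E[X]\lesssim T^{3/4}M^{1/4}\le T^{7/8}$.

For a fixed class, let $\Xi_k$ be the sum of the $\xi_r$ over its first $k$ members, or over all its members if there are fewer. Orthogonality of martingale differences gives $\E\|\Xi_k\|\le\sqrt k$. If $s$ is the $(k+1)$-th member, with $k\ge1$, then
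\[
\|c_s-p_s\|\le\|c_s-S_s/k\|+\|S_s/k-p_s\|\le\sqrt2KJ/k+\|\Xi_k\|/k+\delta .
\]
The first member of a class contributes at most $\sqrt2$. Summing over $k$ and over the classes gives
\[
\E\sum_s\|c_s-p_s\|\le\delta T+\kappa_KM\sqrt T\,\ln(T+2)\le\delta T+\kappa_KT^{7/8}.\qedhere
\]
\end{proof}

\begin{proof}[Proof that (iii) implies (ii) in Theorem \ref{th:price}]
Let epoch $j$ consist of the periods $2^j,\dots,2^{j+1}-1$. Choose $\delta_j$ decreasing to $0$ so slowly that the corresponding bounds $M_j$ satisfy
\[
M_j\le2^{j/4}\ \text{ for all large }j\qquad\text{and}\qquad\sqrt{M_j}=o\Big(\inf_{t\ge2^j}\sqrt t\,r(t)\Big).
\]
Use Proposition \ref{p:lazy} in all but finitely many epochs, and forecast arbitrarily in the others. For $t$ in epoch $j$, subadditivity gives
\[
t\,\mathcal E_t\le O(1)+11\sqrt{KM_jt}=o(t\,r(t)).
\]
It also gives $\E[W^n_t]\le O(1)+\sum_{i\le j}(\delta_i2^i+\kappa_K2^{7i/8})=o(t)$, uniformly over $\mathbf a$ and $\mathbf b$. By (\ref{eq:W}), the procedure is proper complete calibeating.
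\end{proof}

\appendix
\section{Appendix}

\subsection{The Martingale Estimate}

\begin{proof}[Proof of Lemma \ref{l:noise}]
For each $n$, number the labels $1,\dots,M$ in order of first appearance. Since $\|\cdot\|\le\|\cdot\|_1$, the variable $X$ is at most the maximum of
\[
\sum_{s\le\tau}\epsilon(j^n_s)\cdot\xi_s
\]
over $n$, $\tau$, and the maps $\epsilon:\{1,\dots,M\}\to\{-1,1\}^A$. For fixed $n$ and $\epsilon$ this is a martingale in $\tau$, whose increments lie conditionally in intervals of length $2$. The maximal Azuma--Hoeffding inequality and a union bound give
\[
\Pr[X\ge x]\le N2^{KM}\exp(-x^2/(2T)).
\]
Integrating the minimum of this bound and $1$ gives $\E[X]\le\sqrt{2T\ln(N2^{KM})}+\sqrt{2T}$.
\end{proof}

\subsection{The Volume Estimate}

\begin{proof}[Proof of Lemma \ref{l:volume}]
Let $v\ne0$, and let $V$ be the $(K-1)$-dimensional volume of the projection of $Z$ on the hyperplane orthogonal to $v$. Adding $[-v,v]$ to any convex body that contains $Z$ increases its volume by at least $2\|v\|V$.

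The endpoints of a chord of $Z$ differ by a vector whose $Z$-norm is at most $2$. Every chord parallel to $v$ therefore has length at most $2\|v\|/\|v\|_Z$, and so $2\|v\|V\ge\|v\|_Z\vol(Z)$. Now add the segments one at a time.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.8em}\setlength{\leftskip}{1.8em}\setlength{\parskip}{2pt}

\noindent\hspace*{-1.8em}Blackwell, D. (1953), ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics} 24, 265--272.

Braverman, V., P. Drineas, C. Musco, C. Musco, J. Upadhyay, D. P. Woodruff, and S. Zhou (2020), ``Near Optimal Linear Algebra in the Online and Sliding Window Models,'' arXiv:1805.03765.

Chen, Y., Z. Huang, M. I. Jordan, and H. Luo (2026), ``Calibeating Made Simple,'' arXiv:2603.22167.

Foster, D. P. and S. Hart (2023), ``\,`Calibeating': Beating Forecasters at Their Own Game,'' \emph{Theoretical Economics} 18, 1441--1474.

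Foster, D. P. and S. Hart (2026), ``Proper Calibeating,'' arXiv:2605.26703.

Foster, D. P. and R. V. Vohra (1998), ``Asymptotic Calibration,'' \emph{Biometrika} 85, 379--390.

Hannan, J. (1957), ``Approximation to Bayes Risk in Repeated Play,'' in \emph{Contributions to the Theory of Games} III, 97--139.

Hart, S. (2025), ``Calibrated Forecasts: The Minimax Proof,'' arXiv:2209.05863.

Hu, L., K. Tian, and C. Yang (2026a), ``Simultaneous Blackwell Approachability and Applications to Multiclass Omniprediction,'' arXiv:2602.17577.

Hu, L., K. Tian, and C. Yang (2026b), ``Optimal Recalibration of an Online Predictor,'' arXiv:2607.19689.

Hu, L. and Y. Wu (2024), ``Predict to Minimize Swap Regret for All Payoff-Bounded Tasks,'' \emph{FOCS 2024}.

Kalai, A. and S. Vempala (2005), ``Efficient Algorithms for Online Decision Problems,'' \emph{Journal of Computer and System Sciences} 71, 291--307.

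Kleinberg, R., R. P. Leme, J. Schneider, and Y. Teng (2023), ``U-Calibration: Forecasting for an Unknown Agent,'' \emph{COLT 2023}.

Luo, H., S. Senapati, and V. Sharan (2024), ``Optimal Multiclass U-Calibration Error and Beyond,'' \emph{NeurIPS 2024}.

Okoroafor, P., R. Kleinberg, and M. P. Kim (2025), ``Near-Optimal Algorithms for Omniprediction,'' arXiv:2501.17205.

Rivkin, J., P. Okoroafor, and M. P. Kim (2026), ``The Sample Complexity of Multi-Class Omniprediction,'' arXiv:2612.32399.

Woodruff, D. P. and T. Yasuda (2023), ``Online Lewis Weight Sampling,'' arXiv:2207.08268.

\endgroup

\end{document}
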